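\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[Almost Ballistic Transport for Circle Map Potentials]{Almost Ballistic Transport for All Weakly Coupled Circle Map Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators whose potential codes an irrational rotation by an interval. For coupling $\lambda$ below an absolute threshold, and for every frequency, interval and phase, we determine $1-\tilde\alpha_u^-$ up to absolute constant factors. It has order $\lambda^2\limsup k/\log q_k$ if the potential is Sturmian, and it vanishes otherwise. In particular, the bound $\tilde\alpha_u^\pm\ge 1-C\lambda^2$, known for the Fibonacci Hamiltonian, holds uniformly on the whole family, and the power two is optimal.
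\end{abstract}

\maketitle

\section{Introduction}

Circle map potentials are classical models of one-dimensional quasicrystals; see \cite{DP}. They define operators
$$
[Hu](n)=u(n+1)+u(n-1)+\lambda\chi_{[1-\beta,1)}(n\alpha+\omega \bmod 1)\,u(n)
$$
on $\ell^2(\Z)$. Here $\lambda\ne0$ is the coupling, $\alpha\in(0,1)$ is irrational, $\beta\in(0,1)$, and $\omega\in\T=\R/\Z$. The potential is \emph{Sturmian} if $\beta\in\{\alpha,1-\alpha\}$. The choice $\alpha=\beta=\frac{\sqrt5-1}2$ gives the Fibonacci Hamiltonian.

Spreading under $e^{-itH}$ is measured by the time-averaged moments
$$
X_p(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_{n\in\Z}|n|^p|\langle\delta_n,e^{-itH}\delta_0\rangle|^2\,dt,\qquad p>0 .
$$
Let $\tilde\beta^+(p)$ and $\tilde\beta^-(p)$ be the upper and lower limit of $\log X_p(T)/(p\log T)$ as $T\to\infty$. These numbers lie in $[0,1]$ and do not decrease with $p$. The upper transport exponents are
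$$
\tilde\alpha_u^\pm=\lim_{p\to\infty}\tilde\beta^\pm(p),
$$
and the value one is the ballistic rate of the free operator.

For the Fibonacci Hamiltonian at small coupling, Damanik and Gorodetski \cite{DG} proved that $1-C\lambda^2\le\tilde\alpha_u^\pm\le1$. Damanik, Gorodetski and Yessen \cite{DGY} then expressed $\tilde\alpha_u^\pm$, at every coupling, through an infimum of Lyapunov exponents over the periodic orbits of the trace map. For other Sturmian potentials, positive lower bounds are known under arithmetic assumptions \cite{DST}, and there are sharp results at large coupling \cite{Cao,DGLQ}. At small coupling, Luna \cite{L} showed that the dimension of the spectrum tends to one if $\alpha$ is of bounded type. These results rest on the recursive structure of Sturmian words, which is not available for general $\beta$.

In this paper we remove all assumptions on $\alpha$ and $\beta$ from the theorem of \cite{DG}, and we find the true order of the correction in every case. Let $p_k/q_k$ be the continued fraction convergents of $\alpha$, and set
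$$
\Gamma=\limsup_{k\to\infty}\frac{k}{\log q_k}.
$$

\begin{theorem}\label{t.main}
There are absolute constants $\lambda_0,c,C>0$ such that the following holds for $0<|\lambda|\le\lambda_0$, every irrational $\alpha\in(0,1)$, every $\beta\in(0,1)$, and every $\omega\in\T$.

{\rm (a)} If $\beta\in\{\alpha,1-\alpha\}$, then
$$
1-C\,\Gamma\lambda^2\le\tilde\alpha_u^-\le1-c\,\Gamma\lambda^2 .
$$
If $\frac1k\log q_k$ has a finite limit, then $\tilde\alpha_u^+$ obeys the same bounds.

{\rm (b)} If $\beta\notin\{\alpha,1-\alpha\}$, then $\tilde\alpha_u^-=\tilde\alpha_u^+=1$. In fact, $\tilde\beta^-(p)\ge1-1/p$ for every $p>0$.
\end{theorem}

Thus the quadratic loss is real for the Fibonacci Hamiltonian, but it disappears as soon as the length of the interval is changed slightly.

\begin{coro}
Let $0<|\lambda|\le\lambda_0$. Then $\tilde\alpha_u^\pm\ge1-C\lambda^2$ for all $\alpha,\beta,\omega$, with an absolute constant $C$. For almost every $\alpha$, and for every quadratic irrational, $1-\tilde\alpha_u^\pm$ is of exact order $\lambda^2$ if the potential is Sturmian, and zero otherwise.
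\end{coro}

\begin{proof}
We always have $\Gamma\le1/\log\frac{1+\sqrt5}2$. The sequence $\frac1k\log q_k$ has a finite limit for quadratic irrationals and, by L\'evy's theorem, for almost every $\alpha$.
\end{proof}

The main work lies in part (b). To each periodic approximant we attach a number $g$, the strength with which the two jumps of the potential scatter a Bloch wave. Near a suitable gap, the Bloch wave resembles a standing wave with nodes close to both jumps, and $g$ drops by a fixed factor. We show that this can be repeated until $g$ tends to zero or an energy with bounded transfer matrices is reached.

Several tools are borrowed. The passage from transfer matrices to lower transport bounds is due to Damanik and Tcheremchantsev \cite{DT}; see also \cite{DST}. The upper bound uses an idea of Killip, Kiselev and Last \cite{KKL}. Conjugating to rotations along the convergents is in the spirit of \cite{AFK}, and removing a resonance by a rotating frame goes back to KAM theory \cite{E}. Energies with commuting transfer matrices are familiar from polymer models \cite{JSS}.

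\section{The Transfer Matrix Formalism and the First Key Lemma}

\subsection{The Cocycle}

The moments are unchanged if we reflect $\Z$ or add a constant to $H$. After adjusting $\omega$ and the sign of $\lambda$, we may therefore assume that $\alpha<\frac12$, $\beta\le\frac12$, and that the interval is $[0,\beta)$. The Sturmian case is then $\beta=\alpha$. Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, are absolute unless stated otherwise, and $|\lambda|$ is small.

Let $a_k$ be the partial quotients of $\alpha$, let $d_k=|q_k\alpha-p_k|$, and let $\di{\cdot}$ be the distance to $\Z$. Recall that $q_{k+2}\ge2q_k$, $d_{k+2}\le d_k/2$, $q_{k+1}d_k+q_kd_{k+1}=1$, and $\frac12<q_{k+1}d_k<1$. Also, $\di{n\alpha}\ge d_k$ for $0<|n|<q_{k+1}$.

Put
$$
A(x)=A_E(x)=\begin{pmatrix}E-\lambda\chi_{[0,\beta)}(x)&-1\\1&0\end{pmatrix},\qquad \e=\begin{pmatrix}0\\1\end{pmatrix}.
$$
Let $M_n(\omega,E)=A(\omega+(n-1)\alpha)\cdots A(\omega)$, extended to $n\le0$ as a cocycle. We identify $\R^2$ with $\C$ and define
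$$
R(\theta)\xi=e^{i\theta}\xi,\qquad U(\nu)\xi=\frac{\xi+\nu\bar\xi}{\sqrt{1-|\nu|^2}},
$$
$$
S_y(t)\xi=\xi+t\det(y,\xi)\,y=\big(1-\tfrac{it}2|y|^2\big)\xi+\tfrac{it}2y^2\bar\xi .
$$
Then $A_{E+t}=A_ES_\e(t)$ and $BS_y(t)B^{-1}=S_{By}(t)$ for $B\in SL(2,\R)$.

Real matrices are regarded as elements of the universal cover of $SL(2,\R)$, so that rotation angles are real numbers. The lift of $A$ is continuous in its upper left entry and equals $R(\pi/2)$ when that entry vanishes. The rotation number $\kappa(E)$ is the mean angle per step by which $M_n$ turns a vector. It is continuous and non-increasing in $E$ \cite{DS}, and by monotonicity in the potential, $\kappa(E)=\arccos(E/2)+O(\lambda)$ on compact subsets of $(-2,2)$.

Let $P_n=A_{n-1}\cdots A_0$ be a product of one-step matrices, and put $y_j=BP_j^{-1}\e$. Then
\begin{equation}\label{e.var}
BP_n(E+t)B^{-1}=BP_n(E)B^{-1}\,S_{y_{n-1}}(t)\cdots S_{y_0}(t).
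\end{equation}
If $BP_qB^{-1}=R(\theta)$ with $\sin\theta\ne0$, taking traces gives
\begin{equation}\label{e.der}
\Theta:=-\frac{d\theta}{dE}=\frac12\sum_{j<q}|y_j|^2 .
\end{equation}

\begin{lemma}\label{l.pert}
Let $M\xi=a\xi+b\bar\xi$ be of the form $R(\theta)(I+O(\rho))$, where $\rho\le c|\sin\theta|$. Then $U(\nu)MU(\nu)^{-1}=R(\theta')$ with
$$
\theta'=\theta+O(\rho),\qquad \nu=\frac{b}{2i\sin\theta}\big(1+O(\rho/|\sin\theta|)\big).
$$
\end{lemma}

\begin{proof}
We have $|a|=1+O(\rho^2)$ and $\arg a=\theta+O(\rho)$. Solve $\cos\theta'=\operatorname{Re}a$ near $\theta$, and take $\nu=b/(e^{i\theta'}-\bar a)$.
\end{proof}

\subsection{Standard Words}

Let $\beta=\alpha$ for the rest of this section. Define $w_0=0$, $w_1=0^{a_1-1}1$, and $w_{k+1}=w_k^{a_{k+1}}w_{k-1}$. The word $w_k$ has length $q_k$, and we write $\M_k$ for its transfer matrix. Two standard facts will be used. First \cite{BIST},
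\begin{equation}\label{e.fricke}
\tr(\M_k\M_{k+1}\M_k^{-1}\M_{k+1}^{-1})=2+\lambda^2,\qquad k\ge0 .
\end{equation}
Second \cite{DL}, for every $\omega$ and $k\ge1$ the potential is a concatenation of blocks $w_k$ and $w_{k-1}$, in which successive blocks $w_{k-1}$ are separated by $a_{k+1}$ or $a_{k+1}+1$ blocks $w_k$. The densities of the two blocks are $d_{k-1}$ and $d_k$, respectively.

For a word $w$ and a real energy, let $\cQ_w(\xi)=\sum_{j<|w|}\det(P_j^{-1}\e,\xi)^2$. This is the sum of squares over $w$ of the solution with initial data $\xi$. By the Cauchy--Binet formula,
\begin{equation}\label{e.cb}
\det\cQ_w=\sum_{i<j<|w|}\det(P_i^{-1}\e,P_j^{-1}\e)^2 .
\end{equation}
This number equals one if $|w|=2$, and it does not change when $w$ is reversed. Put $W_k=(\det\cQ_{w_k})^{1/2}$.

\subsection{The First Key Lemma}

\begin{lemma}\label{l.key1}
{\rm (a)} There is $E\in[-3,3]$ with the following property. For every $\omega$, $k\ge1$, and $q_k\le N<q_{k+1}$, there is $B\in SL(2,\R)$ with
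$$
\sum_{|n|\le N+1}|BM_n(\omega,E)^{-1}\e|^2\le CNe^{C\lambda^2k}.
$$

{\rm (b)} There is $c_\alpha>0$ such that $W_k\ge c_\alpha q_ke^{c\lambda^2k}$ for all $E\in\R$ and $k\ge2$.
\end{lemma}

\begin{proof}
(a) We first find $\kappa\in[1,2]$ with $|\sin q_k\kappa|\ge c$ for all $k$, by a classical argument for lacunary sequences. Choose nested closed intervals $J_n\subset[1,2]$ of length $32^{-n}$ as follows. At most ten $k$ satisfy $32^n\le q_k<32^{n+1}$. For each of them, the set where $q_kx$ is closer than $2^{-11}$ to $\pi\Z$ meets at most two of the $32$ equal pieces of $J_{n+1}$. Let $J_{n+2}$ be a remaining piece. Take $\kappa\in\bigcap J_n$, and take $E$ with $\kappa(E)=\kappa$.

We claim that $B_k\M_kB_k^{-1}=R(\theta_k)$ for suitable $B_k$, with $\theta_k=q_k\kappa+O(\lambda)$. This holds for $k=0$. Assume it up to $k$, and write $B_k\M_{k+1}B_k^{-1}\xi=a\xi+b\bar\xi$. The trace in \eqref{e.fricke} equals $2+4|b|^2\sin^2\theta_k$, so this matrix is $R(\varphi)(I+O(\lambda))$ for some $\varphi$. The decomposition into blocks $w_{k+1}$ and $w_k$ gives $\kappa=d_k(\varphi+O(\lambda))+d_{k+1}\theta_k$. Hence Lemma~\ref{l.pert} applies and yields $B_{k+1}=(I+O(\lambda))B_k$ and
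$$
|\theta_{k+1}-q_{k+1}\kappa|\le C|\lambda|+\frac{d_{k+1}}{d_k}|\theta_k-q_k\kappa| .
$$
Since $\sum_{j\le k+1}d_{k+1}/d_j\le4$, the induction closes.

Now let $k\ge1$ and $a=a_{k+1}$. In the frame $B_k$, the linear coefficient of $\M_{k-1}$ is
$$
\cos\theta_{k-1}+i\sin\theta_{k-1}\Big(1+\frac{\lambda^2}{4\sin^2\theta_k\sin^2\theta_{k-1}}\Big)^{1/2},
$$
by \eqref{e.fricke}. As $\M_{k+1}=\M_{k-1}\M_k^a$, we have near $E$
$$
\cos\theta_{k+1}=\cos(a\theta_k+\theta_{k-1})-\lambda^2F(\theta_k,\theta_{k-1})\sin a\theta_k ,
$$
where $F$ and its first derivatives are bounded. In particular, $|\sin(a\theta_k+\theta_{k-1})|=|\sin\theta_{k+1}|+O(\lambda^2)$. Differentiation in $E$ gives
$$
\Theta_{k+1}\le(1+C\lambda^2)(a\Theta_k+\Theta_{k-1}).
$$
By \eqref{e.der}, $\Theta_0\le C$ and $\Theta_1\le Cq_1$. Thus $\Theta_k\le Cq_ke^{C\lambda^2k}$.

The interval $[-N-1,N+1]$ is covered by $O(N/q_k)$ consecutive blocks $w_k$ and $w_{k-1}$, of which $O(1)$ are $w_{k-1}$. So all products over consecutive blocks are bounded in the frame $B_k$. Let $n_0$ be the start of the first block and $B=B_kM_{n_0}$. By \eqref{e.der}, each block contributes at most $C(\Theta_k+\Theta_{k-1})$ to the sum.

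(b) Positive definite forms, up to scale, are points of the hyperbolic plane, with $\cosh d(\cQ,\cQ')=\frac12\tr(\cQ^{-1}\cQ')$ for forms of determinant one. If $\cQ=\sum\cQ_i$, then $\sqrt{\det\cQ}=\sum\sqrt{\det\cQ_i}\cosh d(\cQ,\cQ_i)$. Let $o_j$ be the point given by $\cQ_{w_j}$. For $j\ge2$ and $a=a_{j+1}$ we obtain
\begin{equation}\label{e.cosh}
W_{j+1}=W_j\sum_{i<a}\cosh d(o_{j+1},o_j\circ\M_j^i)+W_{j-1}\cosh d(o_{j+1},o_{j-1}\circ\M_j^a).
\end{equation}
Put $\cW_j=d_{j-1}W_j+d_jW_{j-1}$. Then
$$
\cW_{j+1}-\cW_j=d_j(W_{j+1}-aW_j-W_{j-1})\ge0,\qquad \cW_{j+1}\le2d_jW_{j+1}.
$$
Since $\cW_2\ge d_1$ and $W_k\ge q_k\cW_k/2$, it suffices to show that $\cW_{k+5}\le(1+\rho^2)\cW_k$, with $\rho$ small, forces $\rho\ge c|\lambda|$.

Under this assumption, for $k\le j\le k+4$ we have $W_{j+1}\le3aW_j$ and $W_{j+1}-aW_j-W_{j-1}\le6\rho^2aW_j$. Write $\approx$ for distance $O(\rho)$, and use \eqref{e.cosh}.
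\begin{itemize}
\item If $a_{j+1}\ge2$, then $o_{j+1}\approx o_j\circ\M_j^i$ for two consecutive values of $i$. So $\M_j$ moves both $o_j$ and $o_{j+1}$ by $O(\rho)$.
\item If $a_{j+1}=1$, then $o_{j+1}\approx o_j$. If also $a_j=1$ and $j>k$, then $o_j\approx o_{j-1}$ and $W_{j+1}\le9W_{j-1}$, whence $o_{j+1}\approx o_{j-1}\circ\M_j$. Again $\M_j$ moves $o_j$ and $o_{j+1}$ by $O(\rho)$.
\end{itemize}
This conclusion can fail only if $a_{j+1}=1<a_j$, and so not for two consecutive $j$. Choose $j\in\{k+1,k+2\}$ with $a_{j+1}\ge2$ or $a_j=1$. If the conclusion also holds for $j+1$, then $\M_j$ and $\M_{j+1}$ move $o_{j+1}$ by $O(\rho)$. If not, then $a_{j+2}=1$, and $\M_{j+2}=\M_j\M_{j+1}$ moves $o_{j+2}\approx o_{j+1}$ by $O(\rho)$, with the same result. In a suitable frame, $\M_j$ and $\M_{j+1}$ are therefore within $O(\rho)$ of rotations. Their commutator $K$ satisfies $|2-\tr K|=|\det(K-I)|\le C\rho^2$, and \eqref{e.fricke} gives $\rho\ge c|\lambda|$.
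\end{proof}

\section{Periodic Approximants and the Second Key Lemma}

This section is devoted to the following statement.

\begin{lemma}\label{l.key2}
Let $\beta\ne\alpha$, and let $|\lambda|$ be smaller than an absolute constant. Then there are energies $E_N\in[-3,3]$ such that
$$
\sup_\omega\max_{|n|\le N}\|M_n(\omega,E_N)\|=N^{o(1)},\qquad N\to\infty .
$$
\end{lemma}

\subsection{States}

Fix a \emph{level} $k\ge0$, and write $q=q_k$, $r=p_k/q_k$, and $q\beta=j_0+\tau$ with $j_0\in\Z$ and $0<\tau\le1$. The points $j/q$ and $(j+\tau)/q$ are the \emph{walls} of the first and second kind. They cut $\T$ into \emph{plus cells} $[\frac jq,\frac{j+\tau}q)$ and \emph{minus cells} $[\frac{j+\tau}q,\frac{j+1}q)$. The function $A$ is constant on cells. It jumps only at the wall $0$ of the first kind and the wall $\beta$ of the second kind, where its value on the minus side is its value on the plus side times $S_\e(\lambda)$. If $\tau=1$, we keep the minus cells as cells of length zero, and this rule defines $A$ on them.

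Rotation by $r$ permutes the cells of each sign cyclically. This defines a plus and a minus monodromy, up to conjugacy. A \emph{state} is a pair $(k,E)$ for which the plus monodromy is elliptic. There are then $\theta\in\R$ and a function $B$, constant on each plus cell and unique up to a constant rotation, with
\begin{equation}\label{e.B}
B(x+r)A(x)B(x)^{-1}=R(\theta/q).
\end{equation}
Let $y_0$ and $y_\beta$ be the values of $B\e$ on the plus side of $0$ and $\beta$. The minus monodromy is conjugate to $R(\theta)S_{y_b}(\lambda)$ for both $b=0$ and $b=\beta$, so taking traces gives $|y_0|=|y_\beta|$. Define
$$
s=|\sin\theta|,\qquad g=\tfrac12|\lambda||y_0|^2,\qquad\psi=\arg(y_\beta/y_0),\qquad\cN=\max\|B\| .
$$
The state is \emph{admissible} if $g/s$ is below a small absolute constant. The minus monodromy is then elliptic, with an angle $\theta^-$ near $\theta$ that satisfies
\begin{equation}\label{e.minus}
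\cos\theta^-=\cos\theta+\sgn(\lambda)\,g\sin\theta,\qquad\gamma:=|\theta-\theta^-|=g\,(1+O(g/s)).
\end{equation}
Finally, set
$$
\bar\theta=\tau\theta+(1-\tau)\theta^-,\qquad\mu_k=\sgn(\lambda)(-1)^k\tau(1-\tau)\frac{q_{k+1}}{q_k},\qquad\Psi=\psi-\mu_k\gamma .
$$
Quantities attached to a second state will carry a prime.

\begin{lemma}\label{l.id}
Let $P_n$ be the product of $A$ over $0,r,\dots,(n-1)r$. Suppose that $G_0,\dots,G_q=G_0$ satisfy $G_nP_nG_0^{-1}=R(n\varphi/q)(I+O(\rho))$, where $\rho\le c$, $\sin\varphi\neq0$, and the error for $n=q$ is $O(\rho|\sin\varphi|)$. Then $(k,E)$ is a state, $\theta=\varphi+O(\rho|\sin\varphi|)$, and we may take $B(nr)=(I+O(\rho))G_n$.
\end{lemma}

\begin{proof}
Lemma~\ref{l.pert} gives $\theta$ and $B(0)$, and $B(nr)=R(n\theta/q)B(0)P_n^{-1}$.
\end{proof}

\begin{lemma}\label{l.band}
At a fixed level, $\theta$ is a monotone parameter on each band of states. As functions of $\theta$, the quantities $\log g$, $\psi$, $\log\cN$ have local Lipschitz constant $O(1/s)$. At admissible states, $d\gamma/d\theta=O(g/s)$.
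\end{lemma}

\begin{proof}
By \eqref{e.var} and \eqref{e.der}, a small change $t$ of $E$ changes $\theta$ by $-t\Theta+O(t^2)$, and it multiplies each $B(nr)P_nB(0)^{-1}$ by $I+O(t\Theta)$. Apply Lemma~\ref{l.id}. For the last claim, differentiate the first identity in \eqref{e.minus}.
\end{proof}

\subsection{Changing the Level}

\begin{lemma}\label{l.nf}
Let $(k,E)$ be admissible, and let $r'$ be $\alpha$ or a convergent of index greater than $k$. There is a matrix function $\hat B$ on $\T$ with the following properties.

{\rm (i)} $\|\hat B\|\le(1+O(g/s))\cN$, and $\hat B(x')=(I+O(g/s))\hat B(x)$ if $\di{x-x'}\le1/q_{k+1}$. Moreover, $\hat B(0)\e=y_0$, and $\hat B(x)\e=e^{i\Psi}y_0(1+O(g/s))$ if $\di{x-\beta}\le1/q_{k+1}$.

{\rm (ii)} $\hat B(x+r')A(x)\hat B(x)^{-1}=\Xi(x)R(\bar\theta/q)$, where $\Xi(x)$ has one factor $I+O(g/s)$ for each wall between $x+r$ and $x+r'$.

{\rm (iii)} $|\kappa-\bar\theta/q|\le Cg/(sq_{k+1})$. If $\rho_n=(1+|n|/q_{k+1})g/s\le1$, then the product of $n$ successive matrices from {\rm (ii)} is $R(n\kappa)(I+O(\rho_n))$.
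\end{lemma}

\begin{proof}
By Lemma~\ref{l.pert}, $U(\nu_b)$ conjugates $R(\theta)S_{y_b}(\lambda)$ to $R(\theta^-)$, where
\begin{equation}\label{e.nu}
\nu_b=\frac{\lambda y_b^2e^{i\theta}}{4\sin\theta}(1+O(g/s)),\qquad b\in\{0,\beta\}.
\end{equation}
For a wall $b$, let $J(b)$ be the value of $B$ on its minus side times the inverse of the value on its plus side. We extend $B$ to the minus cells by requiring $J(0)=U(\nu_0)$ and \eqref{e.B} with $\theta^-$ in place of $\theta$. Then $J(\beta)=R(\zeta)U(\nu_\beta)$ for some real $\zeta$, which is continuous in $E$. Since $A$ does not jump at the other walls,
\begin{equation}\label{e.J}
J(b-jr)=R(-j\theta^-/q)J(b)R(j\theta/q),\qquad b\in\{0,\beta\},\ 0\le j<q .
\end{equation}
So $J=I+O(g/s)$ at walls of the first kind, and $J=R(\zeta)(I+O(g/s))$ at walls of the second kind. Around the circle, the jumps of $B$ multiply to the identity of the universal cover. Hence $q\zeta=O(qg/s)$, and all jumps are $I+O(g/s)$.

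Let $\delta=r'-r$. It has sign $(-1)^k$, and $q_{k+1}\le1/(q|\delta|)\le q_{k+1}+q$. Let $\theta(x)$ be $\theta$ on plus cells and $\theta^-$ on minus cells. Define
$$
h(x)=\int_0^x\frac{\theta(x')-\bar\theta}{q\delta}\,dx',\qquad\hat B(x)=R(-h(x))B(x).
$$
The function $h$ has period $1/q$, and $|h'|\le2\gamma q_{k+1}$ and $h(\beta)=\mu_k\gamma+O(g)$. This gives (i).

The difference $h(x+\delta)-h(x)$ equals $(\theta(x)-\bar\theta)/q$ if no wall lies between $x$ and $x+\delta$, and it is $O(g/q)$ in any case. This gives (ii). The factor for the wall $b$ is
\begin{equation}\label{e.Xi}
R(-h(b))J(b)^{\pm1}R(h(b))+O(g),
\end{equation}
with opposite exponents for the two kinds of walls. The walls met in $n$ steps are, modulo $1/q$, those between $x$ and $x+n\delta$. They alternate in kind, and there are at most $2(1+|n|/q_{k+1})$ of them. Taking $r'=\alpha$ and $n\to\infty$ gives the estimate for $\kappa$, and the rest of (iii) follows.
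\end{proof}

\begin{lemma}\label{l.level}
Let $(k,E)$ be admissible, let $k'>k$, and suppose that
$$
\rho=\frac{q_{k'}}{q_{k+1}}\cdot\frac{g}{s\,|\sin q_{k'}\kappa|}\le c .
$$
Then $(k',E)$ is an admissible state, with $\theta'=q_{k'}\kappa+O(\rho|\sin q_{k'}\kappa|)$ and
$$
g'=g(1+O(\rho)),\qquad\psi'=\Psi+O(\rho),\qquad\cN'\le\cN(1+O(\rho)).
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.id} at level $k'$ with $G_n=\hat B(nr')$, where $r'=p_{k'}/q_{k'}$. The plus cell of level $k'$ that ends at $\beta$ starts within $1/q_{k'}$ of $\beta$, so Lemma~\ref{l.nf}(i) identifies $y'_\beta$.
\end{proof}

For $\ell\in\Z$, define the polynomial $D_\ell(E)=\frac12|\lambda|\det(M_\ell(0,E)\e,\e)$. Computing this determinant in the frame $\hat B$, we see that if $\di{\beta-\ell\alpha}\le1/q_{k+1}$ and $\rho_\ell\le1$, then
\begin{equation}\label{e.D}
D_\ell=g\big(\sin(\Psi-\ell\kappa)+O(\rho_\ell)\big).
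\end{equation}

\subsection{Resonances}

A state is a \emph{$\rho$-resonance with label $m\in\Z$} if $\kappa\equiv\pi m\alpha \bmod \pi$ and the number $\vartheta=\pi m(q_k\alpha-p_k)$ satisfies
$$
s\ge\frac{|\vartheta|}2,\qquad|\vartheta|+\frac g{|\vartheta|}+\frac{g\,q_k}{\vartheta^2q_{k+1}}\le\rho .
$$
Its \emph{phase} is the number $\phi\in[0,\pi)$ with $\phi\equiv\Psi-\pi m\beta \bmod\pi$. The next lemma says that near a resonance the phase can be reset at will, while $g\sin\phi$ is preserved.

\begin{lemma}\label{l.res}
Fix $\sigma_0>0$, on which constants may depend, and let $\rho$ be sufficiently small. Let $(k,E)$ be a $\rho$-resonance, let $\phi'\in(0,\pi)$, and assume $\sin\phi,\sin\phi'\ge\sigma_0$. Then there is a state $(k',E')$, with $k<k'\le k+C\log(1/g)$, such that
\begin{gather*}
g'\sin\phi'=g\sin\phi\,(1+O(\rho^{1/2})),\qquad\psi'\equiv\pi m\beta+\phi'+O(\rho^{1/2})\bmod\pi,\\
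\cN'\le C\cN,\qquad g'/s'\le C|\vartheta|,\qquad s'q_{k'+1}\ge cq_{k'},\\
|\kappa(E')-\kappa(E)|\le C\rho^{1/2}/q_{k+1},\qquad g\sum_{k<i<k'}|\mu_i|\le C|\vartheta| .
\end{gather*}
\end{lemma}

\begin{proof}
Define $t$ by $\tan(\phi'/2)=e^{-2t}\tan(\phi/2)$. After changing $\phi'$ by $O(\rho^{1/2})$, we may assume $\rho^{1/2}\le|t|\le C$. Put
$$
Y=\pm g\sin\phi/\vartheta,\qquad\Omega=Y/\sinh2t,\qquad X=\Omega\cosh2t,
$$
with the sign fixed below. Then
$$
cg/|\vartheta|\le|\Omega|\le C\rho^{-1/2}g/|\vartheta|\le C\rho^{1/2}.
$$
The matrix $U=U(\tanh t)=\operatorname{diag}(e^t,e^{-t})$ conjugates $Z\xi=iX\xi+iY\bar\xi$ to multiplication by $i\Omega$.

Let $k'$ be maximal with $q_{k'}\le q_{k+1}/|\Omega|$. Write $q'=q_{k'}$, $r'=p_{k'}/q'$, and $D=qq'|r'-r|$. Then $D$ is an integer, $D\asymp q'/q_{k+1}$, and $D|\Omega|\le1$.

Let $E'$ range over the energies of the band for which $\bar\theta$ differs from its value at $E$ by at most $C_1|\Omega|q/q_{k+1}$. Here $C_1$ is a large constant, and this bound is $O(\rho^{1/2}|\vartheta|)$. By Lemmas~\ref{l.band} and \ref{l.nf}(iii), on this range $\log g$, $\log\cN$ and $\Psi$ vary by $O(\rho^{1/2})$, and $\theta\equiv\vartheta(1+O(\rho^{1/2}))\bmod\pi$.

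Write $\kappa(E)=\pi(m\alpha+m')$. At the energy $E'$, use the frame $\tilde B(x)=R(-\pi mx)\hat B(x)$, $x\in\R$. Up to the central factor $R(\pi m')$, each step becomes the rotation by $\varkappa=\bar\theta/q-\pi m'-\pi mr'$, followed by wall factors. We have $\theta/q-\pi m'-\pi mr=O(\vartheta/q)$ and $m(r'-r)=O(\vartheta/q)$. So by \eqref{e.J} and \eqref{e.Xi}, \emph{all} walls of the kind of $b\in\{0,\beta\}$ now give the same factor,
$$
R(-\pi mb-h(b))\,J(b)^{\pm1}\,R(\pi mb+h(b))+O(g).
$$
Let $\tilde y_0,\tilde y_\beta$ be the values of $\tilde B\e$ on the plus side of $0,\beta$. After a constant rotation, and up to signs and relative errors $O(\rho^{1/2})$,
$$
\tilde y_0=|y_0|e^{-i\phi/2},\qquad\tilde y_\beta=|y_0|e^{i\phi/2}.
$$
By \eqref{e.nu}, the antilinear coefficients of two wall factors of different kinds add up to $\pm\lambda(\tilde y_\beta^2-\tilde y_0^2)/(4\vartheta)+O(\rho^{1/2}\Omega)$. With the right sign in $Y$, this is $iY+O(\rho^{1/2}\Omega)$.

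A period of $r'$ meets $D$ walls of each kind. Split its factors into $D$ consecutive groups, each with one wall of each kind and $q'/D+O(1)$ rotations. In each group, the generator has rotation coefficient $\varkappa q'/D\pm\zeta+O(\varkappa+g)$. At $E'=E$, Lemma~\ref{l.nf}(iii) gives
$$
|\varkappa|q'/D\le\pi|m|d_{k'}/D+Cg/|\vartheta|\le C|\Omega| ,
$$
and $\zeta=O(\Omega)$ throughout. If $C_1$ is large, the intermediate value theorem provides $E'$ with $\varkappa q'/D\pm\zeta=X$. Since $1/q_{k+1}\le C|\vartheta|$, we have $\varkappa=O(\rho\Omega)$. Each group then equals $e^Z(I+O(\rho^{1/2}\Omega))$.

It follows that Lemma~\ref{l.id} applies at level $k'$, with error $O(\rho^{1/2})$, to
$$
G_n=R(\pi mx)UR(-\pi mx)\hat B(x)\big|_{x=nr'},\qquad\varphi=\pi(m'q'+mp_{k'})+D\Omega .
$$
Note that $m/q'=O(\vartheta)$. Up to relative errors $O(\rho^{1/2})$, we thus get $y_0'=U\tilde y_0$ and $y'_\beta=e^{i\pi m\beta}U\tilde y_\beta$. The matrix $U$ preserves area and changes the angle $\phi$ between these vectors to $\phi'$. This proves the claims on $g'$, $\psi'$ and $\cN'$. The others follow from $s'\asymp D|\Omega|$, the maximality of $k'$, the range of $E'$, and $\sum_{k<i<k'}|\mu_i|\le Cq'/q_{k+1}\le C/|\Omega|$.
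\end{proof}

\subsection{Reaching a Resonance}

We now work with states that have $g\asymp\ep$, where $\ep$ is small. Put
$$
\eta=\ep^{1/40},\qquad L=L(\ep)=\lceil(\log\ep)^2\rceil .
$$
Thus $q_{k+L}\ge\ep^{-100}q_{k+1}$. The symbol $o(1)$ refers to $\ep\to0$ and is uniform in all parameters. A state with $g\asymp\ep$ is \emph{central} if $s\ge\frac12$. It is \emph{regular} if $g/s\le C\eta^4$ and $sq_{k+1}\ge cq_k$. Central states are regular, and so are the states produced by Lemma~\ref{l.res} when $|\vartheta|\le C\eta^4$. A level $i$ is \emph{tame} if $|\mu_i|\ep\le L$.

\begin{lemma}\label{l.prop}
Let $(k,E)$ be regular and $k+2L\le l\le k+100L$.

{\rm (a)} There is a central state at level $l$.

{\rm (b)} Let $\mathcal F$ be a set of $O(1)$ integers $n$ with $|n|\le Cq_l$ and $\di{n\alpha}\le C/q_{k+L}$. Let $k'\in[l,l+L]$ be minimal with $q_{k'+1}\ge\eta^{-5}q_l$. Then there is $m$ such that each $m+n$, $n\in\mathcal F$, is the label of an $O(\eta^4)$-resonance at level $k'$. If the levels $k,\dots,k'$ are tame, these resonances satisfy
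$$
\Psi'=\psi-g\sum_{k\le i\le k'}\mu_i+o(1).
$$

All states in {\rm (a)} and {\rm (b)} have $g'=g(1+O(\eta))$, $\cN'\le2\cN$, and $|\kappa'-\kappa|\le\eta/q_{k+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the interval of radius $\eta/q_{k+1}$ about $\kappa(E)$. By Lemma~\ref{l.nf}(iii), every point of $\mathcal J$ is the rotation number of a state at level $k$ whose angle differs from $\theta$ by $O(\eta s)$. By Lemma~\ref{l.band}, passing to that state changes $\log g$, $\psi$, $\log\cN$ by $O(\eta)$.

For each $i>k$, the set where $|\sin q_ix|<2\eta^2$, or any translate of it, occupies a proportion $O(\eta)$ of $\mathcal J$. If the rotation number $x$ satisfies $|\sin q_ix|\ge\eta^2$ for $k<i\le j$, where $j\le l$, then Lemma~\ref{l.level} takes us to level $j$ one step at a time. The errors are $O(\eta^2)$ in the first step and $O(\ep\eta^{-4})$ in the others. More than half of $\mathcal J$ satisfies $|\sin q_lx|\ge0.6$, and (a) follows.

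For (b), let $j$ be maximal with $q_j\le\eta^3q_l$. Choose $x$ in the middle half of $\mathcal J$ with $|\sin q_i(x+\pi n\alpha)|\ge2\eta^2$ for all $k<i\le j$ and $n\in\mathcal F$. The interval $[\eta^4q_{k'+1},2\eta^4q_{k'+1}]$ contains $q_l$ consecutive integers. For one of them, $m$, the number $\pi m\alpha$ is within $2\pi/q_l$ of $x$ modulo $\pi$. So the rotation numbers $\pi(m+n)\alpha$, reduced to $\mathcal J$, take us to level $j$. They have $|\vartheta|\asymp\eta^4$ at level $k'$. Since $q_{k'}\le\eta^{-8}q_{j+1}$, Lemma~\ref{l.level} leads from $j$ directly to $k'$, with error $O(\ep\eta^{-14})$. This gives the resonances.

Each step from a level $i$ replaces $\psi$ by $\psi-\mu_i\gamma$, up to the stated errors. If the level is tame, then $\mu_i\gamma=\mu_ig+O(L\eta)$. The levels that were skipped have $g\sum_{j<i<k'}|\mu_i|\le C\ep\eta^{-8}$. The formula for $\Psi'$ follows.
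\end{proof}

At a level that is not tame we cannot predict the phase, but it takes practically all values.

\begin{lemma}\label{l.wild}
There is an absolute constant $C_0\ge3$ with the following property. Fix small $\sigma,\rho>0$, and let $\ep$ be sufficiently small. Suppose that $(k,E)$ is central with $g=\ep$, and that some level $i\in[k+3L,k+50L]$ is not tame. Then there is a $\rho$-resonance at level $i$ with
$$
\phi\in[\sigma,2\sigma],\qquad\ep/C_0\le g'\le C_0\ep,\qquad\cN'\le C_0\cN,\qquad|\vartheta|\le\sqrt\ep .
$$
\end{lemma}

\begin{proof}
Let $K$ be a large constant depending on $\sigma$ and $\rho$. Put $j=i-1$ if $a_i\ge2$, and $j=i-2$ otherwise. Then $2q_j\le q_i\le2q_{j+1}$. Take a central state at level $j$ from Lemma~\ref{l.prop}, and move through the part of its band where $s\ge\sin\frac\pi5$. This changes $g$ and $\cN$ by at most an absolute factor. Meanwhile $q_i\kappa$ sweeps an interval longer than $1.1\pi$, which contains $\pi l+[K\ep,\sqrt\ep]$ for some integer $l$. By Lemma~\ref{l.level}, the corresponding energies give states at level $i$ with $g\asymp\ep$ and $\theta=q_i\kappa+O(\ep)$. The constants do not depend on $K$.

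Put $a=q_{i+1}/q_i\ge L/\ep$. The integers $m$ with $mp_i\equiv l\bmod q_i$ and $\vartheta\in[K\ep,\sqrt\ep]$ form a progression $m_n$ of step $q_i$. The corresponding $\vartheta_n$ are equally spaced at distance $\asymp1/a$. Each $m_n$ labels an $O(1/K)$-resonance, with $q_i\kappa=\pi l+\vartheta_n$. By Lemmas~\ref{l.nf}(iii) and \ref{l.band}, consecutive resonances have angles $\theta$ differing by $O(1/a)$, and
$$
|\Psi_{n+1}-\Psi_n|\le\frac Ca\Big(\frac1{K\ep}+\frac{|\mu_i|}K\Big)\le\frac CK .
$$

Suppose that none of the phases lies in $[\sigma,2\sigma]$. Choose $1\le n_1\le C/\sigma$ with $\pi\di{n_1q_i\beta}\le\sigma/2$. For $n\in n_1\Z$, the phases lift to a real sequence, equal to $\Psi_n$ minus an affine function of $n$, whose steps are smaller than $\sigma$. As it avoids $[\sigma,2\sigma]+\pi\Z$, it stays in an interval of length $\pi$. Hence $\Psi_n$ is within $O(1)$ of an affine function of $\vartheta_n$.

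By Lemma~\ref{l.band}, $\psi$ varies by $O(\log\frac1\ep)$ over the whole range. Since $|\mu_i|>L/\ep$, it follows that $\gamma$ is within $o(\ep)$ of an affine function of $\vartheta_n$. Its slope is $O(\sqrt\ep)$, because $\gamma\asymp\ep$. Therefore $\gamma$ is constant, up to $o(\ep)$, on the range $\theta-\pi l\in[2K\ep,3K\ep]$.

We show that this cannot happen along a sequence $\ep\to0$. Let $E_1$ be the energy with $\theta=\pi l+2K\ep$, and consider $E_1-\ep v/\Theta$ for $0\le v\le1$. By \eqref{e.var} and \eqref{e.der}, in the frame at $E_1$ the two monodromies are $(-1)^l(I+\ep Z^\pm+O(\ep^2))$, where
$$
Z^+\xi=i(2K+v)\xi+vw\bar\xi,\qquad Z^-\xi=i(2K+v-g_1)\xi+(vw+w_1)\bar\xi .
$$
Here $|w|\le1$ and $|w_1|=|g_1|\asymp1$. Pass to a subsequence along which $w,w_1,g_1$ converge. Then $(\theta-\pi l)/\ep$ and $(\theta^--\pi l)/\ep$ converge to functions $t_\pm(v)$ with
$$
t_+^2=(2K+v)^2-v^2|w|^2,\qquad t_-^2=(2K+v-g_1)^2-|vw+w_1|^2 .
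$$
Now $t_+-t_-$ is a nonzero constant and $t_+^2-t_-^2$ is affine, so $t_+$ and $t_-$ are affine. The first equation forces $w=0$, and then the second forces $w_1=0$. This is a contradiction.
\end{proof}

\subsection{Arithmetic of the Interval Length}

We say that $x\in\R$ is \emph{locked on $[i,j]$} if there is an integer $\ell$ with $|\ell|\le q_i$ and $\di{x-\ell\alpha}\le1/q_j$. This property passes to subintervals. The following is a finite version of a lemma of Kraaikamp and Liardet \cite{KL}.

\begin{lemma}\label{l.arith}
If $x$ is not locked on $[i_0,i_1]$, then there are $i\in[i_0,i_1]$ and $n\in\Z$ with $|n|\le q_{i+1}$, $\di{n\alpha}\le1/q_i$, and $\di{nx}\ge\frac18$.
\end{lemma}

\begin{proof}
If $\di{q_ix}>q_i/(4q_{i+1})$ for some $i\in[i_0,i_1]$, take the least positive multiple $n$ of $q_i$ with $\di{nx}\ge\frac18$. Otherwise, for each such $i$ there is $|\ell_i|\le q_i/2$ with $\di{x-\ell_ip_i/q_i}\le1/(4q_{i+1})$. Then $\di{(\ell_i-\ell_{i+1})p_{i+1}/q_{i+1}}<1/q_{i+1}$, so $\ell_i=\ell_{i+1}$. The common value locks $x$ on $[i_0,i_1]$.
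\end{proof}

\begin{lemma}\label{l.crit}
Let $\beta\equiv\ell\alpha\bmod1$. Suppose that $(k,E)$ is a state with $s\ge\frac14$, $\rho_\ell\le c$, and $D_\ell(E)=0$. Then $\sup_{n,\omega}\|M_n(\omega,E)\|<\infty$.
\end{lemma}

\begin{proof}
Assume $\ell>0$; otherwise exchange the roles of $0$ and $\beta$. Put $\xi_n=M_n(0,E)\e$. By assumption $\xi_\ell=v\e$ with $v\in\R$. Lemma~\ref{l.nf} gives $|v|\asymp1$ and $|\hat B(n\alpha)\xi_n|\asymp|y_0|$ for $0\le n\le\ell$.

Put $t=\lambda/v^2$. Let $F:[0,1)\to SL(2,\R)$ be a right-continuous step function whose only jumps are $F(n\alpha+)=F(n\alpha-)S_{\xi_n}(t)$, $1\le n\le\ell$. In $F(x+\alpha)A(x)F(x)^{-1}$, the jumps at $\alpha,\dots,\ell\alpha$ cancel. So this function takes a value $A_1$ on $[0,1-\alpha)$ and a value $A_2$ on $[1-\alpha,1)$. Comparing the two-step products on the two sides of $x=-\alpha$, we find that $(A_2A_1)^{-1}A_1A_2$ is conjugate to $S_\e(t-\lambda)$. This commutator has trace two, so $A_1$ and $A_2$ have a common eigenline in $\C^2$. If it is not real, they are simultaneously conjugate to rotations, and we are done.

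If it is real, its preimage under $F(x)$ is an invariant real line field. Take $x$ such that the arc of length $d_k$ between $x$ and $x+q_k\alpha$ avoids $0$. This arc contains $O(1+\ell/q_{k+1})$ jumps of $F$, each of the form $I+O(g)$ in the frame $\hat B$. So in that frame, the lines at $x$ and $x+q_k\alpha$ make an angle $O(\rho_\ell)$. By Lemma~\ref{l.nf}, however, the second is the first rotated by $\theta+O(g)$. This contradicts $s\ge\frac14$.
\end{proof}

\subsection{The Iteration}

\begin{proof}[Proof of Lemma~\ref{l.key2}]
Fix the absolute constants
$$
\sigma=1/(100C_0),\qquad N_0=\lceil13/\sigma\rceil,\qquad Q=N_0!\,.
$$
A \emph{stage} is a central state $(k,E)$, with $g=\ep$ sufficiently small, such that $\beta$ is not locked on $[k+4L,k+40L]$, where $L=L(\ep)$. If $g'\asymp\ep$, then $L(g')/L\to1$. So a central state $(k',E')$ with $g'\asymp\ep$ is a stage whenever
\begin{equation}\label{e.free}
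\beta\text{ is not locked on }[k'+5L,k'+35L].
\end{equation}
We show that from any stage we can reach either a stage with $g'\le\ep/2$ or an energy to which Lemma~\ref{l.crit} applies.

\medskip
\noindent\emph{Case 1: $\beta$ is not locked on $[k+55L,k+85L]$.}
It suffices to find a resonance at a level at most $k+45L$, with small $\rho$, $|\vartheta|\le C\eta^4$, $\phi\in[\sigma,2\sigma]$, and $g\in[\ep/C_0,C_0\ep]$. Indeed, Lemma~\ref{l.res} with $\phi'=\pi/2$ and Lemma~\ref{l.prop}(a) then give a central state at level $k+50L$ with $c\ep\le g'\le3\sigma C_0\ep$, and \eqref{e.free} holds.

If some level in $[k+3L,k+45L]$ is not tame, Lemma~\ref{l.wild} provides the resonance. So assume that all these levels are tame, and pass to a central state at level $k+3L$.

\smallskip
\emph{Suppose that $Q\beta$ is not locked on $[k+4L,k+40L]$.} Take $i$ and $n$ from Lemma~\ref{l.arith} for $x=Q\beta$. Let $j_1\le8Q$ be the least positive integer with $\di{j_1n\beta}<1/(8Q)$, which exists by Dirichlet's theorem. Since $\di{Qn\beta}\ge\frac18$, we have $j_1>N_0$. Hence the numbers $\pi jn\beta$, $0\le j\le8Q$, leave no gap longer than $\sigma/2$ modulo $\pi$. Apply Lemma~\ref{l.prop}(b) with $\mathcal F=\{jn:0\le j\le8Q\}$ and $l=i+L$. All the resonances have the same $\Psi$ up to $o(1)$, so one of them has its phase in $[\sigma,2\sigma]$.

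\smallskip
\emph{Suppose that $Q\beta$ is locked on $[k+4L,k+40L]$.} Write $Q\beta=\ell\alpha+\ell'+x$ with integers $\ell,\ell'$, where $|\ell|\le q_{k+4L}$ and $|x|\le1/q_{k+40L}$. The finite subgroup $\mathcal G\subset\T$ generated by $\ell/Q$ and $\ell'/Q$ is nontrivial, since otherwise $\beta$ would be locked on the same interval. If $|n|\le q_{k+30L}$ and $|n\alpha-n'|\le1/q_{k+5L}$ with $n'\in\Z$, then
\begin{equation}\label{e.G}
n\beta=(\ell n'+\ell'n)/Q+o(1).
\end{equation}
Let $\mathcal F_l=\{jq_l+j'q_{l-1}:0\le j,j'<Q\}$. For $l\in\{k+7L,k+12L\}$ and $n\in\mathcal F_l$, the pair $(n,n')$ runs through all residues modulo $Q$. So $n\beta$ runs through $\mathcal G$, up to $o(1)$.

Lemma~\ref{l.prop}(b) with $l=k+7L$ and $\mathcal F_l$ therefore gives a resonance with $\sin\phi\ge\frac12$. Call its level $k_1$ and its label $m_1$. Apply Lemma~\ref{l.res} with some $\phi'\in[\frac\pi6,\frac{5\pi}6]$, and then Lemma~\ref{l.prop}(b) with $l=k+12L$ and $\mathcal F_l$. We obtain resonances with $g\in[\ep/3,3\ep]$, at a level $k_2$ that does not depend on $\phi'$. The difference between any of their labels and $m_1$ satisfies the hypotheses of \eqref{e.G}. By the phase formulas in the two lemmas, their phases run, up to $o(1)$, through $\Phi(\phi')+\pi\mathcal G$, where
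$$
\Phi(\phi')=\phi'-\frac{\ep\sin\phi}{\sin\phi'}\sum_{k_1<i\le k_2}\mu_i .
$$
The function $\Phi$ is continuous, and $\Phi(\frac{5\pi}6)-\Phi(\frac\pi6)=\frac{2\pi}3$. The gaps of $\pi\mathcal G$ are at most $\frac\pi2$. So we can choose $\phi'$ such that one of the phases is $\frac32\sigma+o(1)$.

\medskip
\noindent\emph{Case 2: $\beta$ is locked on $[k+55L,k+85L]$ by an integer $\ell$.}
Since we start from a stage, $|\ell|>q_{k+4L}$. Let $n\le\infty$ be maximal with $\di{\beta-\ell\alpha}\le1/q_n$. Let $j$ be maximal with $q_j\le|\ell|/L$, so that $k+3L\le j\le n-30L$. Take a central state at level $j$, as in the proof of Lemma~\ref{l.prop}(a), with $s\ge0.55$. Vary its angle by at most $10/L$. Then $g=\ep(1+o(1))$. Since $|\ell|\le Lq_{j+1}$, \eqref{e.D} and Lemma~\ref{l.nf}(iii) give
$$
D_\ell=\ep\big(\sin(\Psi-\ell\bar\theta/q_j)+o(1)\big),\qquad\ell\kappa=\ell\bar\theta/q_j+o(1).
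$$
We have $|\mu_j|\le\di{q_j\beta}\,q_{j+1}/q_j\le|\ell|/q_j+1$. By Lemma~\ref{l.band}, the argument of the sine has derivative $-(1+o(1))\ell/q_j$ in $\theta$. So it sweeps more than $2\pi$. If $n=\infty$, we find a zero of $D_\ell$, and Lemma~\ref{l.crit} applies.

If $n<\infty$, we find an energy interval $\mathcal I$ on which $|D_\ell|\in[\sigma\ep,2\sigma\ep]$ and $\kappa$ sweeps an interval of length at least $c/(Lq_{j+1})$. Start at an energy whose rotation number is the midpoint of that interval, and repeat the following \emph{round}:
\begin{itemize}
\item advance to a resonance by Lemma~\ref{l.prop}(b), with $\mathcal F=\{0\}$ and $l$ equal to the current level plus $2L$;
\item apply Lemma~\ref{l.res} with $\phi'=\pi/2$;
\item advance by Lemma~\ref{l.prop}(a) to a central state $6L$ levels above the start of the round.
\end{itemize}
Stop at the first level $k'\ge n-16L$ so reached.

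All the rounds together change $\kappa$ by $O(\eta/q_{j+1})$. As $\kappa$ is monotone, the energy stays in $\mathcal I$. At each of the resonances, $\ell\kappa\equiv\pi m\beta+o(1)\bmod\pi$, so \eqref{e.D} reads $|D_\ell|=g(\sin\phi+o(1))$. By induction $g\le2\ep$, hence $\sin\phi\ge\sigma/3$, so Lemma~\ref{l.res} applies, and each round ends with $g\in[\sigma\ep/2,3\sigma\ep]$.

Finally, \eqref{e.free} holds. If $\ell'$ locked $\beta$ on $[k'+5L,k'+35L]$, then $|\ell-\ell'|\le2q_{n-5L}$ and $\di{(\ell-\ell')\alpha}\le2/q_n$. This forces $\ell'=\ell$, contrary to the maximality of $n$.

\medskip
\noindent\emph{The first stage.}
Let $\ep=|\lambda|/2$. The states at level $0$ with $\kappa\in[\frac\pi4,\frac{3\pi}4]$ are central, with $g\asymp\ep$ and $\psi=0$. For $E=\lambda$ we have $g=\ep$, and this is a stage unless $\beta$ is locked on $[4L,40L]$ by some $\ell$. In that case, define $n\ge40L$ as in Case 2.
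\begin{itemize}
\item Let $|\ell|\ge L$, and define $j$ as in Case 2. The proof of Lemma~\ref{l.prop}(a), with $[\frac\pi4,\frac{3\pi}4]$ in place of $\mathcal J$, gives a state at level $j$ with $s\ge0.55$ and $g\asymp\ep$. Continue as in Case 2.
\item Let $1\le|\ell|<L$, and take $j=0$. Now $\Psi=O(L\ep)$, so $D_\ell=-g(\sin\ell\kappa+o(1))$ on the above range. If $n=\infty$, then $|\ell|\ge2$, because the potential is not Sturmian. So $D_\ell$ changes sign, and Lemma~\ref{l.crit} applies. If $n<\infty$, perform the rounds of Case 2 on an interval $\mathcal I$ where $|\sin\ell\kappa|\ge\frac12$. There $|D_\ell|\asymp\ep$, and the rounds end at a stage with $g\asymp\ep$.
\item Let $\ell=0$. Then $n<\infty$, and at level $k'=n-10L$ the plus potential has a single nonzero value per period. Take $E=2\cos x$ with $x\in[\frac\pi4,\frac{3\pi}4]$ and $|\sin q_{k'}x|\ge0.6$. Lemma~\ref{l.id}, with all $G_n$ equal to the free frame, gives a central state with $g\asymp\ep$. Condition \eqref{e.free} holds as in Case 2.
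\end{itemize}

\medskip
\noindent\emph{Conclusion.}
If the process reaches Lemma~\ref{l.crit}, we take all $E_N$ equal to that energy. Otherwise, list the stages and the ends of the rounds in order as $(k_i,E^{(i)})$. Each is obtained from the previous one by a bounded number of the moves above, so $\cN_{i+1}\le C\cN_i$. Since $g$ is at least halved from stage to stage, $L\to\infty$, and hence $k_{i+1}-k_i\to\infty$. Therefore
$$
\log\cN_i=O(i)=o(k_{i-1})=o(\log q_{k_{i-1}}).
$$
For $q_{k_{i-1}}\le N<q_{k_i}$, put $E_N=E^{(i)}$. Lemma~\ref{l.nf} gives $\|M_n(\omega,E_N)\|\le C\cN_i^2=N^{o(1)}$ for all $|n|\le N$ and all $\omega$.
\end{proof}

\section{The Resolvent Estimates and the Conclusion of the Proof of Theorem~\ref{t.main}}

Put $G(n)=\langle\delta_n,(H-E-i/T)^{-1}\delta_0\rangle$. By Parseval's identity (see \cite[Lemma~3.2]{KKL}),
\begin{equation}\label{e.pars}
X_p(T)=\frac1{\pi T}\int_\R\sum_n|n|^p|G(n)|^2\,dE .
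\end{equation}

\begin{lemma}\label{l.low}
Let $E_0\in[-3,3]$, $B\in SL(2,\R)$, $N\ge4$, and $y_n=BM_n(\omega,E_0)^{-1}\e$. Suppose that $\sum_{|n|\le N+1}|y_n|^2\le T$, and let $Y=\max_{|n|\le N+1}|y_n|$. Then
$$
X_p(T)\ge c_pN^{p+1}T^{-2}Y^{-4}.
$$
\end{lemma}

\begin{proof}
The columns of $BM_n(\omega,E_0)^{-1}$ are $-y_{n-1}$ and $y_n$. Formula \eqref{e.var} and its analogue for $n<0$ hold for complex $t$. They give $\|M_n(\omega,z)\|\le CY^2$ for $|n|\le N$ and $|z-E_0|\le2/T$. Let $|E-E_0|\le1/T$. The equation for $G$ at $n=0$ shows that one of the vectors $(G(1),G(0))$ and $(G(0),G(-1))$ has norm at least $c$. On the corresponding half-line, $|G(n)|^2+|G(n-1)|^2\ge cY^{-4}$ for $1\le|n|\le N$. Insert this into \eqref{e.pars}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We begin with (b). Fix $\ep>0$ and take $N=\lfloor T^{1-\ep}\rfloor$. By Lemma~\ref{l.key2}, we may apply Lemma~\ref{l.low} for large $T$ with $E_0=E_{N+1}$, $B=I$, and $Y=T^{o(1)}$. Thus $X_p(T)\ge T^{(p+1)(1-\ep)-2-o(1)}$. Letting $\ep\to0$ gives $\tilde\beta^-(p)\ge1-1/p$.

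Now let $\beta=\alpha$. For large $N$, the sum in Lemma~\ref{l.key1}(a) is at most $N^b$, where $b$ is any number greater than $1+C\lambda^2\Gamma$. Lemma~\ref{l.low}, with $N=\lfloor T^{1/b}\rfloor$ and $Y^2\le T$, gives $X_p(T)\ge c_pT^{p/b-4}$. Hence $\tilde\alpha_u^-\ge1-C\lambda^2\Gamma$.

For the upper bound, let $T_k=c_\alpha q_ke^{c\lambda^2k}$ be the bound in Lemma~\ref{l.key1}(b). Let $1\le T\le T_k$ and $|E|\le5$. For $n\ge1$, Green's identity gives
$$
\Sigma(n):=\sum_{m\ge n}|G(m)|^2=T\,\big|\operatorname{Im}\big(\overline{G(n)}G(n-1)\big)\big| .
$$
Suppose that a block $w_k$ starts at $n$. Adding a letter to a word $w$ with $|w|\ge2$ multiplies $\det\cQ_w$ by at most $C$. So $w_k$ has a prefix $w$ for which $x=(\det\cQ_w)^{1/2}/T$ lies in $[1,C]$.

Let $u$ solve the equation at the real energy $E$, with the data $\xi=(G(n),G(n-1))$. Write $\|\cdot\|_w$ for the $\ell^2$ norm over the sites of $w$. Then
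$$
\|u\|_w^2=\cQ_w(\operatorname{Re}\xi)+\cQ_w(\operatorname{Im}\xi)\ge2(\det\cQ_w)^{1/2}|\det(\operatorname{Re}\xi,\operatorname{Im}\xi)|=2x\,\Sigma(n).
$$
By \eqref{e.cb}, the kernel in the variation of constants formula has Hilbert--Schmidt norm $(\det\cQ_w)^{1/2}$. Hence $\|G-u\|_w\le x\|G\|_w$. It follows that $\|G\|_w^2\ge c\,\Sigma(n)$, and so $\Sigma(n+q_k)\le(1-c)\Sigma(n)$.

Every interval of length $3q_k$ contains a block $w_k$, and $\Sigma(1)\le T^2$. Thus
$$
|G(n)|^2\le CT_k^2e^{-c|n|/q_k},
$$
where the left half-line is treated in the same way with reversed words. For $|E|>5$, the Neumann series gives $|G(n)|\le C(3/5)^{|n|}/|E|$. By \eqref{e.pars}, the sites with $|n|\ge C_pq_k\log T_k$ contribute $O(1)$ to $X_p(T)$ when $k$ is large. Consequently,
$$
X_p(T)\le C_p(q_k\log T_k)^p,\qquad1\le T\le T_k .
$$
Taking $T=T_k$, we obtain for every $p$
$$
\tilde\beta^-(p)\le\liminf_{k\to\infty}\frac{\log q_k}{\log T_k}=\frac1{1+c\lambda^2\Gamma}.
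$$
If $\frac1k\log q_k$ has a finite limit, then $\log T_k/\log T_{k-1}\to1$, and the same bound follows for $\tilde\beta^+(p)$. Since $\Gamma$ is bounded by an absolute constant, this proves (a).
\end{proof}

\begin{remark}
The proof does not give the optimal constants in part {\rm (a)}. It also leaves open the case of step functions with more than two jumps, because Section 3 uses the fact that a resonance is described by one amplitude and one phase.
\end{remark}

\begin{thebibliography}{DGLQ}

\bibitem[AFK]{AFK} A.~Avila, B.~Fayad, R.~Krikorian, A KAM scheme for $SL(2,\R)$ cocycles with Liouvillean frequencies, \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem[BIST]{BIST} J.~Bellissard, B.~Iochum, E.~Scoppola, D.~Testard, Spectral properties of one-dimensional quasi-crystals, \emph{Comm. Math. Phys.} 125 (1989).

\bibitem[C]{Cao} J.~Cao, Almost sure frequency independence of the transport exponents of Sturmian Hamiltonians, arXiv:2612.42248.

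\bibitem[DG]{DG} D.~Damanik, A.~Gorodetski, Almost ballistic transport for the weakly coupled Fibonacci Hamiltonian, arXiv:1307.0925.

\bibitem[DGLQ]{DGLQ} D.~Damanik, A.~Gorodetski, Q.-H.~Liu, Y.-H.~Qu, Transport exponents of Sturmian Hamiltonians, \emph{J. Funct. Anal.} 269 (2015).

\bibitem[DGY]{DGY} D.~Damanik, A.~Gorodetski, W.~Yessen, The Fibonacci Hamiltonian, \emph{Invent. Math.} 206 (2016).

\bibitem[DL]{DL} D.~Damanik, D.~Lenz, Uniform spectral properties of one-dimensional quasicrystals, I. Absence of eigenvalues, \emph{Comm. Math. Phys.} 207 (1999).

\bibitem[DST]{DST} D.~Damanik, A.~S\"ut\H{o}, S.~Tcheremchantsev, Power-law bounds on transfer matrices and quantum dynamics in one dimension II, \emph{J. Funct. Anal.} 216 (2004).

\bibitem[DT]{DT} D.~Damanik, S.~Tcheremchantsev, Power-law bounds on transfer matrices and quantum dynamics in one dimension, \emph{Comm. Math. Phys.} 236 (2003).

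\bibitem[DP]{DP} F.~Delyon, D.~Petritis, Absence of localization in a class of Schr\"odinger operators with quasiperiodic potential, \emph{Comm. Math. Phys.} 103 (1986).

\bibitem[DS]{DS} F.~Delyon, B.~Souillard, The rotation number for finite difference operators and its properties, \emph{Comm. Math. Phys.} 89 (1983).

\bibitem[E]{E} L.~H.~Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, \emph{Comm. Math. Phys.} 146 (1992).

\bibitem[JSS]{JSS} S.~Jitomirskaya, H.~Schulz-Baldes, G.~Stolz, Delocalization in random polymer models, \emph{Comm. Math. Phys.} 233 (2003).

\bibitem[KKL]{KKL} R.~Killip, A.~Kiselev, Y.~Last, Dynamical upper bounds on wavepacket spreading, \emph{Amer. J. Math.} 125 (2003).

\bibitem[KL]{KL} C.~Kraaikamp, P.~Liardet, Good approximations and continued fractions, \emph{Proc. Amer. Math. Soc.} 112 (1991).

\bibitem[L]{L} A.~Luna, On the spectrum of Sturmian Hamiltonians of bounded type in a small coupling regime, arXiv:2408.01637.

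\end{thebibliography}

\end{document}
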